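\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\T}{\mathbf T}
\newcommand{\N}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[The Optimal Modulus for g-SQG Solutions with $H^2$ Level Sets]{The Optimal Modulus of Continuity for Solutions to the g-SQG Equation with $H^2$ Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the generalized SQG equation with $\alpha\in(0,\frac12)$ is locally well-posed for solutions with uniformly $H^2$ level sets and a concave modulus of continuity $\rho$ if and only if $\int_0^1\rho(s)^2s^{-1-4\alpha}ds<\infty$. This condition allows non-Lipschitz velocities. Its sufficiency follows from a strengthening of a theorem of Jeon and Zlato\v s, which also shows that their solutions keep $H^2$ level sets throughout their interval of existence. We further prove that no modulus of continuity is needed for bounded monotone profiles over smooth families of level sets.
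\end{abstract}

\maketitle

\section{Introduction}

We study the \emph{generalized surface quasi-geostrophic equation (g-SQG)}
\begin{equation}\label{eq}
\partial_t\theta+u(\theta)\cdot\nabla\theta=0,\qquad u(\theta):=\nabla^\perp K*\theta,\qquad K(x):=-\frac{c_\alpha}{2\alpha|x|^{2\alpha}}
\end{equation}
on $\R^2$, where $\alpha\in(0,\frac12)$, $c_\alpha>0$, and $(x_1,x_2)^\perp:=(-x_2,x_1)$. It lies between the two-dimensional Euler and SQG equations.

There are two local theories for rough solutions of \eqref{eq}. One covers data in $L^1\cap C^\beta$ with $\beta>2\alpha$, whose velocities are Lipschitz \cite{CJK}. The other covers finitely many patches with regular boundaries \cite{Gan}, where $H^2$ regularity suffices \cite{GP,CS} and certain touches are allowed if $\alpha\le\frac16$ \cite{JZ2}. Jeon and Zlato\v s \cite{JZ} connected the two. They proved that $H^2$ regularity of level sets persists for a short time when, among other hypotheses, the datum has a modulus of continuity $\rho$ with
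\begin{equation}\label{dini}
\int_0^1\frac{\rho(s)}{s^{1+2\alpha}}\,ds<\infty .
\end{equation}
They left open whether regular level sets can compensate for a much worse modulus, and singled out nested level sets as a natural case.

We give two answers. For uniformly $H^2$ level sets, \eqref{dini} can be weakened to
\begin{equation}\label{sq}
\int_0^1\left(\frac{\rho(s)}{s^{2\alpha}}\right)^2\frac{ds}s<\infty
\end{equation}
and no further, even in the nested case (Theorems \ref{A} and \ref{B}). For monotone profiles over smooth level sets, continuity can be dropped altogether (Theorem \ref{C}).

Let us first recall the setting of \cite{JZ}.

\begin{definition}
A \emph{Lagrangian solution} with datum $\theta^0\in L^1\cap L^\infty$ on an interval containing $0$ is $\theta^t=\Phi^t_*\theta^0:=\theta^0\circ(\Phi^t)^{-1}$, where the $\Phi^t$ are measure-preserving homeomorphisms of $\R^2$, continuous in $t$, with $\partial_t\Phi^t=u(\theta^t)\circ\Phi^t$ and $\Phi^0={\rm Id}$.

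A \emph{representation} $(\Theta,\mu)$ of $\theta$ consists of a $\sigma$-finite signed measure $\mu$ on a measurable space $\calL$ and a set $\Theta\subseteq\R^2\times\calL$ in the product $\sigma$-algebra, of finite $dx\,d|\mu|$-measure, such that
\[
\theta(x)=\int_\calL\one_{\Theta^\lambda}(x)\,d\mu(\lambda).
\]
Each section $\Theta^\lambda$ is required to be a bounded open set whose boundary $z^\lambda$ is a simple closed curve.
\end{definition}

In \cite{JZ} this is called a generalized layer cake representation composed of simple closed curves. The sets $\Phi^t(\Theta^\lambda)$ form a representation $\Phi^t_*\Theta$ of $\theta^t$. We orient $z^\lambda$ counterclockwise, denote its length and curvature by $\ell^\lambda$ and $\kappa^\lambda$, and let $\Delta^{\lambda,\lambda'}$ be the distance between $z^\lambda$ and $z^{\lambda'}$. Measurability of lengths and distances is established in \cite[Section 1]{JZ}. Let
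\begin{gather*}
Q(\Theta):=\sup_\lambda\ell^\lambda\|\kappa^\lambda\|_{L^2}^2,\qquad
L_\mu(\Theta):=\sup_{x\in\R^2}\int_\calL\frac{d|\mu|(\lambda)}{d(x,z^\lambda)^{2\alpha}},\\
R_\mu(\Theta):=\sup_\lambda\int_\calL\Big(\frac{\ell^\lambda}{\ell^{\lambda'}}\Big)^{1/2}\frac{d|\mu|(\lambda')}{(\Delta^{\lambda,\lambda'})^{2\alpha}} .
\end{gather*}

By \cite[Theorem 1.3]{JZ}, if $L_\mu(\Theta)<\infty$, then there is a Lagrangian solution on a maximal open interval $I_L\ni0$ on which $L_\mu(\Phi^t_*\Theta)$ is locally bounded. Its velocity is Lipschitz, locally uniformly on $I_L$. The main result \cite[Theorem 1.5]{JZ} states that if also $R_\mu(\Theta),Q(\Theta)<\infty$, then $Q(\Phi^t_*\Theta)$ is locally bounded on a possibly smaller maximal interval $I'\ni0$. It adds that $Q(\Phi_*^t\Theta)$ is unbounded near any finite endpoint of $I'$ when $\alpha\le\frac16$, $\inf_\lambda|\Theta^\lambda|>0$, and $\int(1+\ell^\lambda)\,d|\mu|<\infty$.

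We replace $L_\mu$ and $R_\mu$ by one smaller quantity. For $r>0$ let
\begin{align*}
p(x,r)&:=r^{-2\alpha}|\mu|\big(\{\lambda':d(x,z^{\lambda'})\le r\}\big),\\
q(\lambda,r)&:=r^{-2\alpha}\int_{\Delta^{\lambda,\lambda'}\le r}\Big(\frac{\ell^\lambda}{\ell^{\lambda'}+r}\Big)^{1/2}d|\mu|(\lambda'),
\end{align*}
and with $b_{\lambda,x}(r):=p(x,r)+q(\lambda,r)$ define
\[
B_\mu(\Theta):=\sup_{\lambda}\sup_{x\in z^\lambda}\left[\bigg(\int_0^{\ell^\lambda}b_{\lambda,x}(r)^2\,\frac{dr}r\bigg)^{1/2}+\int_{\ell^\lambda}^\infty b_{\lambda,x}(r)\,\frac{dr}r\right].
\]
Fubini's theorem gives $2\alpha\int_0^\infty b_{\lambda,x}\frac{dr}r\le L_\mu+R_\mu$. Also,
\begin{equation}\label{dbl}
p(x,r)\le3p(x,r')\quad\text{and}\quad q(\lambda,r)\le3q(\lambda,r')\qquad\text{for }r'\in[r,2r].
\end{equation}
Hence $B_\mu\le C_\alpha(L_\mu+R_\mu)$. We can now state our main result.

\begin{theorem}\label{A}
Let $\alpha\in(0,\frac12)$, and let $\theta^0\in L^1\cap L^\infty$ have a representation with $B_\mu(\Theta),Q(\Theta)<\infty$.

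(i) There is a Lagrangian solution on a maximal open interval $I\ni0$ on which $B_\mu(\Phi^t_*\Theta)$ and $Q(\Phi^t_*\Theta)$ are locally bounded. It is unique among all Lagrangian solutions. If $T$ is a finite endpoint of $I$, then $B_\mu(\Phi^t_*\Theta)\,Q(\Phi^t_*\Theta)^{1/2}\ge c\,|T-t|^{-1}$ on $I$, with $c=c(\alpha)>0$.

(ii) If also $L_\mu(\Theta)<\infty$, then $I=I_L$. In particular, $I'=I_L$ under the hypotheses of \cite{JZ}.

(iii) Let $\inf_\lambda|\Theta^\lambda|>0$, and let $T$ be a finite endpoint of $I$. If $\alpha\le\frac16$, then $\limsup_{t\to T}Q(\Phi^t_*\Theta)=\infty$. If $\alpha>\frac16$, then either the same holds, or for every $\beta>2\alpha-\frac13$ we have
\begin{equation}\label{frost}
\limsup_{t\to T}\ \sup_{x,r}\ r^{-\beta}|\mu|\big(\{\lambda:d(x,\Phi^t(z^\lambda))\le r\}\big)=\infty .
\end{equation}
\end{theorem}

\emph{Remarks.} 1. By (ii), the level sets of the solutions in \cite{JZ} cannot lose their regularity before $L_\mu$ blows up, for any $\alpha$.

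2. The restriction in \cite{JZ} on sharp tops is also weakened. For the layer cake decomposition of $[1-|x|^\beta]_+$ we have $q\le Cp$, so $B_\mu<\infty$ for all $\beta>2\alpha$. Finiteness of $R_\mu$ requires in addition $\beta>\frac12$.

3. We do not know whether \eqref{frost} can occur with $Q$ bounded.
\smallskip

Next let $\rho$ be a concave modulus of continuity. Let $X_\rho$ be the set of compactly supported $\theta\ge0$ with the following two properties. A multiple of $\rho$ is a modulus of continuity of $\theta$. The sets $\Theta^\lambda=\{\theta>\lambda\}$, $\lambda\in(0,\sup\theta)$, with $\mu$ the Lebesgue measure, form a representation with $Q(\Theta)<\infty$ and $\inf_\lambda|\Theta^\lambda|>0$.

\begin{theorem}\label{B}
Let $\alpha\in(0,\frac12)$.

(i) If \eqref{sq} holds, then Theorem \ref{A} applies to each $\theta^0\in X_\rho$, and $\theta^t\in X_\rho$ for all $t\in I$.

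(ii) If \eqref{sq} fails, then there is $\theta^0\in X_\rho$ with $L_\mu(\Theta)<\infty$ whose unique Lagrangian solution satisfies $\sup_{t\in[0,\tau]}Q(\Phi^t_*\Theta)=\infty$ for every positive $\tau\in I_L$.
\end{theorem}

\emph{Remarks.} 1. If $\rho(s)=s^{2\alpha}|\log s|^{-a}$ near $0$, then \eqref{dini} requires $a>1$, while the true threshold is $a>\frac12$. When $a\le1$, radial data equal to $\rho([1-|x|]_+)$ near the unit circle have unbounded $\nabla^\perp\cdot u=\Delta K*\theta$ just outside that circle. So (i) includes non-Lipschitz velocities.

2. Part (ii) rules out $C^\beta$ for every $\beta\le2\alpha$. It also shows that the hypothesis $R_\mu<\infty$ in \cite{JZ} cannot simply be deleted.
\smallskip

Our last result needs no continuity of the datum.

\begin{theorem}\label{C}
Let $\alpha\in(0,\frac12)$ and $\varphi\in C_c^\infty(\R^2)$, and let $P$ be a compact set of regular values of $\varphi$. There is $\tau>0$ with the following property. Let $F:\R\to[-1,1]$ be non-decreasing and locally constant outside $P$, with $F(0)=0$. Then \eqref{eq} has a Lagrangian solution on $(-\tau,\tau)$ with $\theta^0=F\circ\varphi$, and it is unique among all Lagrangian solutions. The components of $\Phi^t(\{\varphi=c\})$, $c\in P$, are smooth simple closed curves, and for each $k$ their $H^k$ norms are bounded uniformly in $(t,c,F)$.
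\end{theorem}

\emph{Remark.} The profile $F$ may have a dense set of jumps or be a Cantor function. The time $\tau$ does not depend on the number of nested patches or on the thickness of a front (compare the almost sharp SQG fronts constructed in \cite{FR}). We do not obtain a version with only $H^2$ level sets. By Theorem \ref{B}(ii), such a version could not bound them uniformly.
\smallskip

The main new observation behind Theorem \ref{A} is that the dyadic pieces of $K$ act on the curvature almost orthogonally, while their effect on lengths and distances gains a power of the scale. The curvature equation, the angle bounds for disjoint curves, and the integration by parts in Lemma \ref{tang} come from \cite{JZ,JZ2}, and Lemma \ref{stab} is a variant of \cite[Lemma 2.2]{JZ}. We reprove them in the form we need.

Theorem \ref{C} uses the cancellation in a $\mu$-weighted sum of Sobolev norms, found in \cite{JZ2} for finitely many patches. We combine it with estimates for individual curves at lower order. Monotonicity plays a role like that of the Rayleigh condition for the hydrostatic Euler equations \cite{Bre,MW}. The uniqueness proof uses a distance-weighted volume error, as in \cite{FH}.

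\section{Proof of Theorem \ref{A}(i)}

In this section, constants $C,c>0$ depend only on $\alpha$. Throughout the paper, sums in $r$ run over $r\in2^{\mathbb Z}$. Using a smooth radial dyadic partition of unity, write $K=\sum_rK_r$ with $K_r$ supported in $\{\frac r4\le|x|\le r\}$ and $|D^jK_r|\le C_jr^{-j-2\alpha}$. Let $\psi_r:=K_r*\theta$, so that $u(\theta)=\sum_r\nabla^\perp\psi_r$.

\begin{lemma}\label{stab}
Let $\theta\in L^1\cap L^\infty$ satisfy $|\theta(x)-\theta(y)|\le\Lambda\min\{1,|x-y|^{2\alpha}\}$, and let $\Xi$ be a measure-preserving homeomorphism with $\norm{\Xi-{\rm Id}}_{L^\infty}\le\delta$. Then
\[
\sum_r\norm{\nabla K_r*(\Xi_*\theta-\theta)}_{L^\infty}\le C\Lambda\,\delta\log(e+\delta^{-1}).
\]
Consequently, a Lagrangian solution that is bounded in $C^{2\alpha}$ locally in time is the only Lagrangian solution with its datum.
\end{lemma}

\begin{proof}
Since $\nabla K_r$ has mean zero and $\Xi$ preserves measure, the convolution at $x$ equals
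\[
\int\big[\nabla K_r(x-\Xi(y))-\nabla K_r(x-y)\big]\big(\theta(y)-\theta(x)\big)\,dy .
\]
Only $|x-y|\le r+\delta$ contributes. So the integral is bounded by $C\Lambda r^{1-2\alpha}\delta^{2\alpha}$ when $r\le\delta$, and by $C\Lambda\delta\min\{1,r^{-2\alpha}\}$ when $r>\delta$. Summing proves the estimate. Taking $\Xi$ to be a translation shows that $u(\theta)$ is log-Lipschitz.

If $\tilde\Phi$ is the flow of another Lagrangian solution, let $\delta(t):=\|\Phi^t-\tilde\Phi^t\|_{L^\infty}$ and $\Xi:=\tilde\Phi^t\circ(\Phi^t)^{-1}$. We obtain $\delta(t)\le C\Lambda|\int_0^t\delta\log(e+\delta^{-1})|$, and Osgood's lemma gives $\delta\equiv0$.
\end{proof}

We next derive estimates at a fixed time. Let $\theta$ have a representation with $B:=B_\mu(\Theta)$ and $Q:=Q(\Theta)$ finite. Derivatives of $K_r$ have mean zero, so for $1\le j\le4$,
\begin{equation}\label{triv}
|D^j(K_r*\one_{\Theta^\lambda})(x)|\le Cr^{2-j-2\alpha}\one_{\{d(x,z^\lambda)\le r\}},\qquad |D^j\psi_r(x)|\le Cr^{2-j}p(x,r).
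\end{equation}
By \eqref{dbl}, for $x\in z^\lambda$ and $b=b_{\lambda,x}$ we have
\begin{equation}\label{disc}
\sup_{r>0}b(r)+\Big(\sum_{r\le\ell^\lambda}b(r)^2\Big)^{1/2}+\sum_{r>\ell^\lambda}b(r)\le CB .
\end{equation}
If $p(x,r)>0$, then $p(x,r)\le2p(y,2r)$ for some $y$ on one of the curves. Thus $p\le CB$ everywhere, and
\begin{equation}\label{hold}
|\theta(x)-\theta(y)|\le|x-y|^{2\alpha}p(x,|x-y|)\le CB|x-y|^{2\alpha}.
\end{equation}
Letting $r\to0$ in $q(\lambda,r)\le CB$ shows that each $z^\lambda$ is disjoint from $z^{\lambda'}$ for $|\mu|$-almost all $\lambda'$.

Let $A=A(\Theta)$ be the least constant such that each $z^\lambda$ has length at most $Ar$ in each disc of radius $r$. We have $2\pi\le\int|\kappa^\lambda|\,ds\le Q^{1/2}$. So $z^\lambda$ splits into at most $Q^{1/2}+1$ arcs of total curvature at most $1$. On each of them, chords are at least $\frac23$ as long as the corresponding subarcs. Hence $1\le A\le CQ^{1/2}$.

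We parametrize curves by arclength, with tangent $\T$ and inner normal $\N=\T^\perp$. We drop the index $\lambda$ and mark with primes the objects belonging to $\lambda'$. Directional derivatives such as $\partial_\T^j$ are taken with the direction frozen. For a pair of points $z(s),z'(s')$ let $\sigma:=\T(s)\cdot\N'(s')$. Since $\nabla\one_{\Theta^{\lambda'}}=\N'ds'$,
\begin{equation}\label{green}
\partial_\T(K_r*\one_{\Theta^{\lambda'}})(x)=\int K_r(x-z'(s'))\,\sigma\,ds' .
\end{equation}
Finally, $\calM\kappa$ is the uncentered maximal function of the periodic extension of $\kappa$. It satisfies $\norm{\calM\kappa}_{L^2}\le C\norm\kappa_{L^2}$, with both norms taken over one period.

\begin{lemma}\label{angle}
If $z,z'$ are disjoint and $d:=|z(s)-z'(s')|$, then
\[
\sigma^2\le2d\big(\calM\kappa(s)+\calM\kappa'(s')\big)\qquad\text{and}\qquad|\sigma|^3\le8d\big(\norm\kappa_{L^2}+\|\kappa'\|_{L^2}\big)^2 .
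\]
\end{lemma}

\begin{proof}
Assume $\sigma\ne0$. Write $z(s+h)=z(s)+h\T+e(h)$, and similarly for $z'$. Then
\[
|e(h)|\le\min\big\{\tfrac12\calM\kappa(s)h^2,\ \norm\kappa_{L^2}|h|^{3/2}\big\}.
\]
The equation $z(s+h)=z'(s'+h')$ reads
\[
h\T-h'\T'=z'(s')-z(s)+e'(h')-e(h).
\]
The solution of $h\T-h'\T'=v$ satisfies $|h|,|h'|\le|v|/|\sigma|$. If either claim fails, then $|e(h)|+|e'(h')|\le d$ on the square $|h|,|h'|\le2d/|\sigma|$. Brouwer's theorem then produces a common point of the two curves.
\end{proof}

\begin{lemma}\label{strain}
Let $\T$ be the tangent to $z^\lambda$ at $y$. Then for all $x\in\R^2$,
\begin{equation}\label{str}
\sum_r|\partial_\T\psi_r(x)-\partial_\T\psi_r(y)|\le CB\log Q\ |x-y| .
\end{equation}
Moreover, the functions $S_r:=\partial_\N\partial_\T\psi_r$ on $z^\lambda$ satisfy $\sum_{r\le\ell}\norm{S_r}_{L^\infty}\le CB\log Q$.
\end{lemma}

\begin{proof}
Let $|x-y|\le r$, so that only points of $z'$ within $2r$ of $y$ matter in \eqref{green}. At these points, Lemma \ref{angle} and $|\sigma|\le1\le Q$ give
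\[
|\sigma|\le C\Big(\frac{Qr}\ell+\frac{Qr}{\ell'+2r}\Big)^{1/3}\le C\Big(\frac{Qr}\ell\Big)^{1/3}\bigg[1+\Big(\frac\ell{\ell'+2r}\Big)^{1/2}\bigg].
\]
Differentiate \eqref{green} and integrate in $\lambda'$. Using $AQ^{1/3}\le CQ$, and \eqref{triv} as an alternative bound, we get
\[
|\nabla\partial_\T\psi_r(x)|\le C\min\{1,Q(r/\ell)^{1/3}\}\,b_{\lambda,y}(2r).
\]
The minima sum over $r\le\ell$ to at most $C\log Q$. So \eqref{disc} proves the second claim and bounds the terms of \eqref{str} with $r\ge|x-y|$. Each remaining term is at most $CBr$ by \eqref{triv}.
\end{proof}

For $j=2,3,4$ let $G_{j,r}(s):=\partial_{\T(s)}^j\psi_r(z(s))$.

\begin{lemma}\label{tang}
For each $\lambda$ there are functions $F_r\ge0$ with $|G_{j,r}|\le Cr^{3-j}F_r$ and $F_r\ge p(z,r)|\kappa|$ almost everywhere, such that
\[
\Big(\sum_{r\le\ell}\norm{F_r}_{L^2}^2\Big)^{1/2}+\Big\|\sum_{r>\ell}F_r\Big\|_{L^2}\le CAB\,(Q/\ell)^{1/2}.
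\]
\end{lemma}

\begin{proof}
Let $z'$ be disjoint from $z$, and put $\phi:=K_r*\one_{\Theta^{\lambda'}}$ and $k:=\partial_\T^{j-2}K_r$. Write $\T=\nu\T'+\sigma\N'$. Then $\partial_{s'}(\nu\sigma)=(2\sigma^2-1)\kappa'$ and $\partial_{\T'}k(x-z')=-\partial_{s'}[k(x-z')]$. So \eqref{green} and integration by parts yield
\begin{equation}\label{ibp}
\partial_\T^j\phi(x)=\int\big[(2\sigma^2-1)\kappa'\,k(x-z')+\sigma^2\,\partial_{\N'}k(x-z')\big]\,ds' .
\end{equation}
We claim that
\begin{equation}\label{pair}
|\partial_\T^j\phi(z(s))|\le Cr^{3-j-2\alpha}\big(A\,\calM\kappa(s)+W(s)\big)\one_{\{d(z(s),z')\le r\}}
\end{equation}
for some $W\ge0$ with $\norm W_{L^2}\le CA\,(Q/(\ell'+r))^{1/2}$.

If $\ell'>r$, then \eqref{ibp} and Lemma \ref{angle} allow the choice
\[
W(s):=\frac1r\int_{|z(s)-z'(s')|\le r}\calM\kappa'(s')\,ds' ,
\]
and Schur's test gives $\norm W_{L^2}\le A\|\calM\kappa'\|_{L^2}$. If $\ell'\le r$, then \eqref{triv} allows $W:=r^{-1}\one_{\{d(z,z')\le r\}}$. Its support has length at most $2Ar$. The claim follows in both cases.

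Now let $W^{\lambda'}$ be the least $W\ge0$ for which \eqref{pair} holds for $j=2,3,4$. It is measurable in $(s,\lambda')$ and vanishes when $\Delta^{\lambda,\lambda'}>r$. Put
\[
F_r:=A\,p(z,r)\,\calM\kappa+r^{-2\alpha}\int_\calL W^{\lambda'}d|\mu|(\lambda').
\]
The last term has $L^2$ norm at most $CA(Q/\ell)^{1/2}q(\lambda,r)$. We conclude by \eqref{disc}, applied pointwise on $z$ to the first term.
\end{proof}

\begin{proposition}\label{orth}
For each $\lambda$ and $\varepsilon>0$,
\[
\Big\|\sum_{r\ge\varepsilon}G_{3,r}\Big\|_{L^2}\le CB(A+\log Q)\,(Q/\ell)^{1/2}.
\]
\end{proposition}

\begin{proof}
Lemma \ref{tang} handles $r>\ell$, so the sums below are over $\varepsilon\le r\le\ell$. We have
\[
\partial_sG_{2,r}=G_{3,r}+2\kappa S_r,\qquad\partial_sG_{3,r}=G_{4,r}+3\kappa\,\partial_\N\partial_\T^2\psi_r .
\]
Thus $|G_{2,r}|\le CrF_r$ and, by \eqref{triv}, $|\partial_sG_{3,r}|\le CF_r/r$. Let $\Pi_r$ be the projection in $L^2(\R/\ell\mathbb Z)$ onto the frequencies $|\xi|\le1/r$, and decompose
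\[
G_{3,r}=(1-\Pi_r)G_{3,r}+\Pi_r\partial_sG_{2,r}-2\Pi_r(\kappa S_r).
\]
For each $\xi$, the sums $\sum_{r|\xi|>1}(r\xi)^{-2}$ and $\sum_{r|\xi|\le1}(r\xi)^2$ are at most $2$. The Schwarz inequality at each frequency and Plancherel's theorem therefore give
\[
\Big\|\sum_r(1-\Pi_r)G_{3,r}\Big\|_{L^2}^2+\Big\|\sum_r\Pi_r\partial_sG_{2,r}\Big\|_{L^2}^2\le2\sum_r\Big(r^2\norm{\partial_sG_{3,r}}_{L^2}^2+r^{-2}\norm{G_{2,r}}_{L^2}^2\Big).
\]
The right side is at most $C\sum_r\norm{F_r}_{L^2}^2$. The terms $\Pi_r(\kappa S_r)$ contribute at most $CB\log Q\norm\kappa_{L^2}$ by Lemma \ref{strain}.
\end{proof}

We now construct the solution. Say that a homeomorphism $\Phi$ has \emph{distortion at most} $M\ge1$ if for all $x$ and $\lambda$,
\[
d(\Phi(x),\Phi(z^\lambda))\ge M^{-1}d(x,z^\lambda)\qquad\text{and}\qquad M^{-1}\ell^\lambda\le\ell(\Phi(z^\lambda))\le M\ell^\lambda .
\]
Such bounds multiply under composition. The function $b_{\lambda,\Phi(x)}(r)$ of $\Phi_*\Theta$ is then at most $M^2b_{\lambda,x}(Mr)$. After the substitution $r\mapsto Mr$, the cutoff in the definition of $B_\mu$ lies in $[\ell^\lambda,M^2\ell^\lambda]$. Hence \eqref{disc} gives
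\begin{equation}\label{dist}
B_\mu(\Phi_*\Theta)\le CM^3B_\mu(\Theta),\qquad\text{and also}\qquad L_\mu(\Phi_*\Theta)\le M^{2\alpha}L_\mu(\Theta).
\end{equation}

Let $\Theta_n$ be the restriction of $\Theta$ to $\{\lambda:\ell^\lambda\le n\}$, and let $\theta^0_n$ be the function it represents. Then $\theta_n^0\to\theta^0$ in $L^1$, and the $\theta^0_n$ are uniformly bounded by \eqref{hold} and their $L^1$ bound. Let $\Phi_n$ be the flow for the datum $\theta_n^0$, with $K$ replaced by
\[
K^n:=\sum_{r\ge2^{-n}}K_r .
\]
This kernel is smooth with bounded derivatives. Picard iteration therefore gives global measure-preserving diffeomorphisms $\Phi_n^t$ such that all derivatives of $(\Phi_n^t)^{\pm1}$ are bounded, locally uniformly in $t$ (see \cite[Section 2]{JZ}).

Let $M_n(t)$ be the least distortion of $\Phi^t_n$ relative to $\Theta_n$, and let $Q_n,A_n,B_n$ be the quantities associated with $\Phi^t_{n*}\Theta_n$. They are all locally bounded in $t$. For $Q_n$ this uses $\ell^\lambda\le n$.

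Consider a curve transported by a smooth field $u=\nabla^\perp\psi$, and let $S:=\partial_\N\partial_\T\psi$. Along trajectories, the length element changes at the relative rate $-S$ and the tangent angle changes at the rate $\partial_\T^2\psi$. Therefore
\begin{equation}\label{curv}
\frac{d\kappa}{dt}=\partial_\T^3\psi+3S\kappa,\qquad\frac d{dt}\int\kappa^2ds=\int\big(2\kappa\,\partial_\T^3\psi+5S\kappa^2\big)ds .
\end{equation}
If $x$ is a moving point off the curve and $y$ is a nearest point on the curve, then $x-y$ is parallel to $\N(y)$. Since $u\cdot\N=\partial_\T\psi$, the distance changes at almost every time with speed at most $|\partial_\T\psi(x)-\partial_\T\psi(y)|$.

Estimate \eqref{str} bounds this speed, and it bounds $S$ upon letting $x\to y$. With Proposition \ref{orth}, it follows that $M_n$ and $Q_n$ are locally Lipschitz and
\begin{equation}\label{ode}
|\partial_t\log M_n|\le CB_n\log Q_n,\qquad|\partial_tQ_n|\le CB_n(A_n+\log Q_n)Q_n .
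\end{equation}
Here $B_n\le CM_n^3B_\mu(\Theta)$ and $A_n\le CQ_n^{1/2}$. Consequently
\begin{equation}\label{short}
M_n\le2\quad\text{and}\quad Q_n\le2Q(\Theta)\qquad\text{for }|t|\le\frac c{B_\mu(\Theta)Q(\Theta)^{1/2}} .
\end{equation}

\begin{proposition}\label{lim}
If $M_n$ and $Q_n$ are bounded on $[-\tau,\tau]$ uniformly in $n$, then there is a Lagrangian solution on $[-\tau,\tau]$ such that $\Phi^t$ has distortion at most $\limsup_nM_n(t)$ and $Q(\Phi^t_*\Theta)\le\limsup_nQ_n(t)$.
\end{proposition}

\begin{proof}
By \eqref{dist}, \eqref{hold}, and Lemma \ref{stab}, the velocities are uniformly bounded and uniformly log-Lipschitz. So a subsequence of the flows converges locally uniformly, together with the inverses, to measure-preserving homeomorphisms $\Phi^t$. Then $\Phi^t_{n*}\theta_n^0\to\Phi^t_*\theta^0$ in $L^1$ with a uniform $L^\infty$ bound. Hence the velocities converge uniformly in space, and $\Phi$ is the flow of a Lagrangian solution.

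For each $\lambda$, the constant-speed parametrizations of $\Phi_n^t(z^\lambda)$ are bounded in $H^2$. Along a subsequence they converge in $C^1$, and weakly in $H^2$, to such a parametrization of $\Phi^t(z^\lambda)$. Thus lengths and distances converge, and the $L^2$ norm of the curvature is lower semi-continuous.
\end{proof}

By \eqref{short}, Proposition \ref{lim}, and \eqref{dist}, a solution with $B_\mu$ and $Q$ bounded exists on the interval in \eqref{short}. It is unique by \eqref{hold} and Lemma \ref{stab}. Restarting at other times yields the maximal interval $I$ and the lower bound at its endpoints. This proves Theorem \ref{A}(i). Finitely many restarts also show that \emph{the distortion of $\Phi^t$ is locally bounded on $I$}.

\section{Proof of Theorem \ref{A}(ii)--(iii)}

Assume that $L_\mu(\Theta)<\infty$, and let $\Lambda_n(t)$ be the bi-Lipschitz constant of $\Phi_n^t$. By \eqref{triv} and \eqref{dbl}, the gradient of the $n$-th velocity is bounded by
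\[
C\sup_x\sum_rp(x,r)\le CL_\mu(\Phi^t_{n*}\Theta_n)\le C\Lambda_n^{2\alpha}L_\mu(\Theta),
\]
where $p$ refers to $\Phi^t_{n*}\Theta_n$. So $\Lambda_n\le2$ for $|t|\le c/L_\mu(\Theta)$. On this interval $M_n\le2$ and $A_n\le4A(\Theta)$, and \eqref{ode} becomes
\[
|\partial_t\log Q_n|\le CB_\mu(\Theta)\big(A(\Theta)+\log Q_n\big).
\]
This inequality is linear in $\log Q_n$, so Proposition \ref{lim} applies on the whole interval.

By \eqref{dist}, $L_\mu(\Phi^t_*\Theta)$ is locally bounded on $I$, and so $I\subseteq I_L$. Restarting the above argument at $t\in I$ shows that $L_\mu(\Phi^t_*\Theta)\ge c|T-t|^{-1}$ for any finite endpoint $T$ of $I$. Hence $I=I_L$, which proves (ii).

In (iii), the hypothesis and the finite measure of $\Theta$ give $|\mu|(\calL)<\infty$. By the isoperimetric inequality, all curves have length at least some $\ell_0>0$ at all times.

\begin{lemma}\label{strain2}
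Assume that $\alpha\le\frac16$, or that $|\mu|(\{\lambda:d(x,z^\lambda)\le r\})\le\Lambda r^\beta$ for all $x,r$ and some $\beta>2\alpha-\frac13>0$. Then the left side of \eqref{str} is at most $C|x-y|$, where $C$ depends only on $\alpha,\ell_0,|\mu|(\calL)$, an upper bound for $Q$, and in the second case on $\beta,\Lambda$.
\end{lemma}

\begin{proof}
Let $d:=|x-y|$. Lemma \ref{angle} now gives $|\sigma|\le C\min\{1,|z'-y|^{1/3}\}$. Put $\beta:=0$ in the first case. By \eqref{green}, the terms with $r<d$ contribute at most
\[
C\sum_{r<d}r^{1-2\alpha}\min\{1,d^{\beta+1/3}\}\le Cd .
\]
In the second case, the remaining terms contribute at most $Cd\sum_rr^{-2\alpha}\min\{1,r^{\beta+1/3}\}\le Cd$.

In the first case, the remaining terms contribute at most
\[
Cd\int_\calL\int\frac{|\sigma|\,ds'}{|z'(s')-y|^{1+2\alpha}}\,d|\mu|(\lambda').
\]
Split $z'$ into at most $Q^{1/2}+1$ arcs of total curvature at most $1$. On one such arc, let $s_0'$ minimize the distance to $y$. Let $d_0$ be this distance and $h:=|s'-s_0'|$. Then
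\[
|z'(s')-y|\ge c(d_0+h)\qquad\text{and}\qquad|\sigma|\le C\min\{1,d_0^{1/3}\}+C\min\{1,h^{1/2}\}.
\]
The integral over the arc is thus at most $Cd_0^{-2\alpha}\min\{1,d_0^{1/3}\}+C\le C$.
\end{proof}

Suppose that (iii) fails, say at $T>0$, and restart the approximations at any $t_0\in[0,T)$. On the interval provided by \eqref{short}, they satisfy the hypotheses of Lemma \ref{strain2} with constants independent of $t_0$ and $n$. Using that lemma in place of \eqref{str} gives $|\partial_t\log M_n|\le C$. By Proposition \ref{lim} and composition, $\Phi^t$ has distortion at most $e^{Ct}$ for all $t\in[0,T)$. Then \eqref{dist} bounds $B_\mu(\Phi^t_*\Theta)$ on $[0,T)$, which contradicts (i).

\section{Proof of Theorem \ref{B}}

Let $\theta^0\in X_\rho$. The lengths $\ell^\lambda$ are bounded below by the isoperimetric inequality, and above because $A<\infty$ and the support is compact. Since $|\lambda-\lambda'|\le C\rho(\Delta^{\lambda,\lambda'})$, we have $b_{\lambda,x}(r)\le Cr^{-2\alpha}\min\{1,\rho(r)\}$. So \eqref{sq} implies $B_\mu(\Theta)<\infty$. The distortion bound preserves the inequality $|\lambda-\lambda'|\le C\rho(\Delta^{\lambda,\lambda'})$ up to a constant. This gives $\theta^t\in X_\rho$ and proves (i).

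Now assume that \eqref{sq} fails. It then also fails for $\min\{\rho(s),s^{2\alpha}\}$, so we may assume $\rho(s)\le s^{2\alpha}$. By concavity, $\rho(s)/s\to\infty$ as $s\to0$. For large $n$ put
\[
m_n:=16^{-n},\qquad r_n:=\rho^{-1}(m_n),\qquad c_n:=m_nr_n^{-2\alpha},\qquad e_n:=2^{-(1-2\alpha)n}.
\]
Then $r_n\le m_n$ and $c_n\le1$. The part of the integral in \eqref{sq} over $[r_{n+1},r_n]$ is at most $Cc_{n+1}^2$, so
\begin{equation}\label{div}
\sum_nc_n^2=\infty .
\end{equation}
We will compress the level sets near a sequence of points on one straight level set, and place a small wave on the compressed curves at each point. The $n$-th wave will induce curvature of $L^2$ size about $tc_n$ on the straight curve.

\medskip\noindent\textbf{The initial datum.}
Let $\Omega\subseteq\{x_2>-1\}$ be a smooth bounded convex domain whose boundary has curvature at most $\frac14$ and contains $[-1,1]\times\{-1\}$. Let $\bar\theta(x):=\min\{2,d(x,\R^2\setminus\Omega)\}$. Its level curves are uniformly smooth, and $\bar\theta=1+x_2$ on $[-\frac12,\frac12]^2$.

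Choose $\chi\in C_c^\infty((1,2);[0,1])$ equal to $1$ near $\frac32$. Choose $g\in C_c^\infty((-2,2))$ with $g(y)=y$ on $[-1,1]$ and $\partial_yg\le1$. Choose $w\in C_c^\infty((-1,1))$ and $h\in C_c^\infty((\frac14,1))$ so that
\[
\mathcal P(X_1):=\big(\partial_1^3K*(w\otimes h)\big)(X_1,0)
\]
does not vanish identically on $[-1,1]$. Narrow positive bumps will do. With $\xi_n:=\frac32\,2^{-n}$ and $n_0$ large, let
\[
f(x_1,y):=y+\sum_{n\ge n_0}\bigg[(r_n-m_n)\chi(2^nx_1)\,g\Big(\frac y{m_n}\Big)+r_n^{3/2}w\Big(\frac{x_1-\xi_n}{r_n}\Big)h\Big(\frac y{m_n}\Big)\bigg].
\]
The $n$-th term is supported in the strip $U_n:=\{2^{-n}<x_1<2^{1-n}\}$. There $\partial_yf\ge r_n/(2m_n)$ and $|\partial_1f|\le1$. So we can define $\theta^0$ by
\[
\theta^0(x_1,f(x_1,y)):=\bar\theta(x_1,y).
\]
Its level curves are simple and closed. They satisfy $Q(\Theta)<\infty$ because
\[
\int|\partial_1^2f|^2dx_1\le C\sum_nm_n^28^n+C\sum_nh(y/m_n)^2\le C .
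\]
Also, $f(\cdot,0)=0$, and $\theta^0$ is smooth in $(-\frac12,\frac12)^2\setminus\{0\}$.

In $U_n$, the function $\theta^0-\bar\theta$ is bounded by $Cm_n$ and its gradient by $Cm_n/r_n$. Its support there is at distance at least $c2^{-n}\ge cm_n$ from $\partial U_n$. Therefore
\begin{equation}\label{loc}
|\theta^0(x)-\theta^0(y)|\le C\omega_n(|x-y|),\qquad\omega_n(s):=\min\{s,1\}+m_n\min\{1,s/r_n\},
\end{equation}
for $x\in U_n$ and all $y$. For $x$ outside all the strips, the first term of $\omega_n$ suffices. Concavity gives $\omega_n\le C\rho$, so $\theta^0\in X_\rho$. Moreover,
\begin{equation}\label{sum}
\sum_rr^{-2\alpha}\omega_n(r)\le C(1+c_n)\le C,
\end{equation}
so $L_\mu(\Theta)<\infty$.

Consider the solution on $I_L$. Its flow is bi-Lipschitz, with ${\rm Lip}(\Phi^t-{\rm Id})\le Ct$ for small $t\ge0$. Lemma \ref{stab} shows that it is the only Lagrangian solution. The velocity is locally $1-2\alpha$ derivatives smoother than $\theta^t$ in H\"older spaces. So the usual bootstrap shows that the solution stays smooth along trajectories starting in $(-\frac12,\frac12)^2\setminus\{0\}$, and \eqref{curv} holds along them with $|S|\le C$.

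Assume, towards a contradiction, that $Q(\Phi^t_*\Theta)$ is bounded on some $[0,\tau]$. Constants may now depend on this bound, but not on $n$ or $t$. Write $\kappa^t(y)$, $\T^t(y)$, and $G^t_r(y)$ for the values of $\kappa$, $\T$, and $G_{3,r}$ at $\Phi^t(y)$ on the level curve through that point, and let $G^t:=\sum_rG_r^t$. Let $D_n\subseteq U_n$ be the open disc with center $(\xi_n,0)$ and radius $2^{-n-1}$, and let
\[
I_n:=[\xi_n-r_n,\xi_n+r_n]\times\{0\}\subseteq z^1 .
\]

By \eqref{loc}, a curve that comes within $r$ of $\Phi^t(z^\lambda\cap D_n)$ has $|\lambda'-\lambda|\le C\omega_n(r)$. Hence \eqref{pair} gives
\begin{equation}\label{Gr}
\norm{G_r^t}_{L^2(z^\lambda\cap D_n)}\le Cr^{-2\alpha}\omega_n(r).
\end{equation}
From this, \eqref{sum}, and \eqref{curv}, we obtain for all $\lambda$ and $n$ that
\begin{equation}\label{kap}
\|\kappa^t-\kappa^0\|_{L^2(z^\lambda\cap D_n)}\le Ct .
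\end{equation}

\medskip\noindent\textbf{Estimate for $G^t-G^0$.}
Fix $N>1$, and let $n$ be large depending on $N$. For $r>2^{-n}$ we use $|G_r^t|\le Cr^{-1-2\alpha}$ and $r_n^{1/2}\le4^{-n}$. For $r\le2^{-n}$ we use \eqref{Gr}. Together these give
\[
\sum_{r\notin[r_n/N,Nr_n]}\norm{G_r^t}_{L^2(I_n)}\le Cc_n(N^{2\alpha-1}+N^{-2\alpha})+Ce_n .
\]

Now let $r\in[r_n/N,Nr_n]$ and $x\in I_n$. The curves within distance $r$ of $\Phi^t(x)$ form a set of measure at most $C_Nm_n$. In \eqref{ibp} we have $\sigma^2\le Cr^{2/3}$ by Lemma \ref{angle}, and $|\kappa'|$ has integral at most $Cr^{1/2}$ over the relevant part of $z'$. Thus
\[
G_r^t(x)=-\iint\nabla K_r\big(\Phi^t(x)-\Phi^t(y)\big)\cdot\T^t(x)\,\kappa^t(y)\,|\partial_s\Phi^t(y)|\,ds(y)\,d\lambda'+O\big(C_Nc_nr_n^{-1/3}\big),
\]
where $y$ runs over $z^{\lambda'}\cap D_n$. We have ${\rm Lip}(\Phi^t-{\rm Id})\le Ct$, $|\T^t-\T^0|\le Ct$, and \eqref{kap}. So the double integral differs from its value at $t=0$ by at most
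\[
C_Nt\,m_nr_n^{-1-2\alpha}r_n^{1/2}=C_Nt\,c_nr_n^{-1/2}.
\]
Collecting the estimates yields
\begin{equation}\label{Gt}
\|G^t-G^0\|_{L^2(I_n)}\le c_n\big[C(N^{2\alpha-1}+N^{-2\alpha})+C_N(t+r_n^{1/6})\big]+Ce_n .
\end{equation}

\medskip\noindent\textbf{Estimate for $G^0$.}
On $I_n$ we have $G^0=\partial_1^3(K*\theta^0)$. Let $\theta_n^\flat$ be defined like $\theta^0$, but without the $n$-th term containing $w$. It depends only on $x_2$ within distance $c2^{-n}$ of $I_n$. So only $r\ge c2^{-n}$ contribute to $\partial_1^3(K*\theta_n^\flat)$ on $I_n$, and this function has $L^2(I_n)$ norm at most $Ce_n$.

In the coordinates $x=(\xi_n,0)+r_nX$ and $y=m_nY$, the level curves with $|Y|\le1$ are $X_2=Y+r_n^{1/2}w(X_1)h(Y)$. Hence $\theta^0-\theta_n^\flat$ is supported in $\{X\in[-1,1]\times[\frac14,1]\}$ and equals
\[
-m_nr_n^{1/2}\big(w(X_1)h(X_2)+O(r_n^{1/2})\big).
\]
By homogeneity of $K$, its contribution to $G^0$ on $I_n$ is $-c_nr_n^{-1/2}(\mathcal P(X_1)+O(r_n^{1/2}))$. So there is $\gamma>0$ such that for all large $n$,
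\begin{equation}\label{G0}
\|G^0\|_{L^2(I_n)}\ge\gamma c_n-Ce_n .
\end{equation}

Finally, $\kappa^0=0$ on $I_n$. So \eqref{curv} gives $\kappa^t=\int_0^t\exp(3\int_{t_1}^tS)\,G^{t_1}dt_1$ there, and the exponential lies in $[\frac12,2]$ for small $t$. Choose $N$ large and then $t\in(0,\tau]$ small. By \eqref{Gt} and \eqref{G0},
\[
\|\kappa^t\|_{L^2(I_n)}\ge\frac t2\|G^0\|_{L^2(I_n)}-2t\sup_{t_1\le t}\|G^{t_1}-G^0\|_{L^2(I_n)}\ge t\Big(\frac\gamma4c_n-Ce_n\Big)
\]
for all large $n$. The $I_n$ are disjoint and $\sum e_n^2<\infty$. So \eqref{div} shows that $\Phi^t(z^1)$ is not an $H^2$ curve. This contradiction proves (ii).

\section{Proof of Theorem \ref{C}}

Let $a\times b:=a^\perp\cdot b$ and $\bbT:=\R/\mathbb Z$. A neighborhood of $\varphi^{-1}(P)$ is a finite union of annuli foliated by closed level curves of $\varphi$. Action-angle coordinates on these give a smooth embedding
\[
\Psi:\bbT\times J_1\to\R^2,\qquad\Psi_\xi\times\Psi_y=1,
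\]
where $J_1$ is a finite union of disjoint compact intervals. Each $\Psi(\cdot,\lambda)$ is a counterclockwise component of a level set of $\varphi$, and it bounds a domain $\Theta^\lambda$ lying locally in $\{y>\lambda\}$.

We have $\varphi^{-1}(P)=\Psi(\bbT\times J_0)$ for a compact $J_0\subseteq{\rm int}\,J_1$. Shrink each interval of $J_1$ slightly to obtain a compact $J\subseteq{\rm int}\,J_1$ with $J_0\subseteq{\rm int}\,J$. Let $\mu$ be the derivative of $y\mapsto F(\varphi(\Psi(\xi,y)))$. Then
\[
\theta^0=\int_J\one_{\Theta^\lambda}\,d\mu(\lambda)\qquad\text{a.e.},
\]
because both sides have compact support and the same gradient. The measure $\mu$ is supported in $J_0$, and its total variation is bounded independently of $F$. By monotonicity, $d|\mu|=\varsigma\,d\mu$ with $\varsigma=\pm1$ constant on each component of $J$.

Let $\Phi_n$ now be the flow for the datum $\theta^0$ and the kernel $K^n$, which satisfies $|D^jK^n(x)|\le C_j|x|^{-j-2\alpha}$. The velocities are uniformly bounded. So the curves with $\lambda\in J$ stay in the chart for a time independent of $n$ and $F$. As long as they are graphs, write them as
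\[
z(t,\xi,\lambda)=\Psi(\xi,f(t,\xi,\lambda)),\qquad\eta:=f_\lambda>0,
\]
suppressing $n$. Primes denote evaluation at $(\xi',\lambda')$, and $\Psi_y$ is evaluated at $(\xi,f)$.

Since $z_\xi\times\Psi_y=1$, the curves move according to $f_t=z_\xi\times u(z)$. This equals $\partial_\xi[\psi(z)]$, where $u=\nabla^\perp\psi$. Green's theorem now gives
\begin{equation}\label{feq}
f_t=-\iint K^n(z-z')\,z_\xi\times z_\xi'\,d\xi'd\mu(\lambda'),\qquad\eta_t=(V\eta)_\xi,
\end{equation}
where
\[
V:=\Psi_y\times u(z)=-\iint K^n(z-z')\,\Psi_y\times z_\xi'\,d\xi'd\mu(\lambda').
\]
In the chart, the velocity at $(\xi,f)$ is $(-V,\,f_t-Vf_\xi)$.

Fix an integer $m>2+\frac1{1-2\alpha}$, so that $m\ge4$. With all norms taken in $\xi$, let
\[
Y:=\sup_{\lambda\in J}\big(\norm f_{H^m}+\norm\eta_{H^2}+\norm{1/\eta}_{L^\infty}\big),\qquad E_k:=\int_J\norm f_{H^k}^2d|\mu| .
\]
Constants $C$ below depend only on $\alpha,\varphi,P,k$, and an upper bound for $Y$.

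\begin{lemma}\label{top}
We have $\norm V_{H^3}\le C$. For $k\ge2$, the function $g:=\partial_\xi^kf$ satisfies
\begin{equation}\label{geq}
g_t=Vg_\xi-\iint K^n(z-z')\,g_\xi'\,d\xi'd\mu(\lambda')+R,
\end{equation}
where $\norm R_{L^2}\le C(1+\norm f_{H^k}+E_k^{1/2})$.
\end{lemma}

\begin{proof}
Put $\xi'=\xi-w$ with $|w|\le\frac12$, and let $\partial$ be the derivative in $\xi$ with $w$ fixed. Define
\[
\varrho:=|w|+|\lambda-\lambda'|,\qquad D:=\frac{z-z'}\varrho,\qquad N_k:=1+\norm f_{H^k}+\|f'\|_{H^k}.
\]
The bound on $Y$ and Moser's inequality give
\begin{equation}\label{D}
|D|\ge c,\qquad\norm D_{H^2}\le C,\qquad\norm D_{H^k}\le C\varrho^{-1}N_k .
\end{equation}
Also, $K^n(z-z')=\varrho^{-2\alpha}\mathcal K(D)$, where $\mathcal K:=\varrho^{2\alpha}K^n(\varrho\,\cdot)$ has uniformly bounded derivatives on $\{|D|\ge c\}$. Interpolation in \eqref{D} yields $\norm D_{H^3}\le C\varrho^{-1/(m-2)}$. By our choice of $m$,
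\[
\norm V_{H^3}\le C\iint\varrho^{-2\alpha-1/(m-2)}\,dw\,d|\mu|(\lambda')\le C .
\]

The integrand in \eqref{feq}, including its sign, is
\[
K^n(z-z')\,\partial z\times\partial(z-z')=\varrho^{1-2\alpha}\mathcal K(D)\,\partial z\times\partial D .
\]
Apply $\partial^k$ to it. We use the Gagliardo--Nirenberg bound: a product of derivatives of components of $v$, of total order at most $l$, has $L^2$ norm at most $C(\norm v_{L^\infty})(1+\norm v_{H^l})$.

If some derivative falls on $\mathcal K(D)$, we get $\varrho^{1-2\alpha}$ times a bounded function times such a product, with $v=(\partial D,\partial z)$ and $l=k-1$. If none does and no factor has order $k+1$, we get $K^n(z-z')$ times such a product, with $v=(\partial^2z,\partial^2z')$ and $l=k-2$. In both cases \eqref{D} bounds the $L^2$ norm by $C\varrho^{-2\alpha}N_k$. After integration in $(w,\lambda')$, these terms belong to $R$.

What remains is
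\[
-K^n(z-z')\big[\partial^{k+1}z\times z'_\xi+z_\xi\times\partial^{k+1}z'\big].
\]
Moser's inequality gives $\|\partial^{k+1}z-\Psi_yg_\xi\|_{L^2}\le C(1+\norm f_{H^k})$, and likewise for $z'$. Up to a contribution to $R$, the first term thus yields $Vg_\xi$, and the second has integrand $-K^n(z-z')(z_\xi\times\Psi_y')g_\xi'$.

The function $z_\xi\times\Psi_y'-1=z_\xi\times(\Psi_y'-\Psi_y)$ is $O(\varrho)$ and has a bounded $\xi'$-derivative. Integration by parts in $\xi'$ turns its contribution into a kernel of size $O(\varrho^{-2\alpha})$ acting on $g'$. So this also belongs to $R$.
\end{proof}

\begin{proposition}\label{unif}
There is $\tau>0$, independent of $n$ and $F$, such that the curves remain graphs on $[-\tau,\tau]$. There, $Y$ and each $\sup_\lambda\norm f_{H^k}$ are bounded independently of $n$ and $F$.
\end{proposition}

\begin{proof}
Multiply \eqref{geq} by $g$ and integrate in $\xi$. The middle term on the right of \eqref{geq} has $L^2$ norm at most $CE_{k+1}^{1/2}$. Since $f$ itself is bounded, we get for each $\lambda\in J$ that
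\begin{equation}\label{ind}
\big|\partial_t\norm g_{L^2}\big|\le C\big(1+\norm g_{L^2}+E_{k+1}^{1/2}\big).
\end{equation}

If we also integrate against $|\mu|$, then the middle term becomes
\[
-\iint\varsigma(\lambda)\iint K^n(z-z')\,g\,g'_\xi\,d\xi\,d\xi'\,d\mu(\lambda)\,d\mu(\lambda').
\]
When $\lambda,\lambda'$ lie in different components of $J$, we have $\varrho\ge c$ and we integrate by parts in $\xi'$. When they lie in the same component, exchanging the two points replaces $gg_\xi'$ by $\frac12\partial(gg')$. We then integrate by parts and use $|\partial[K^n(z-z')]|\le C\varrho^{-2\alpha}$. Both parts are at most $CE_k$. So $\tilde E_k:=\int\norm g_{L^2}^2d|\mu|$, for which $1+\tilde E_k$ is comparable to $1+E_k$, satisfies
\begin{equation}\label{avg}
|\partial_t\tilde E_k|\le C(1+\tilde E_k).
\end{equation}

Finally, $\eta_t=(V\eta)_\xi$ and $\norm V_{H^3}\le C$ show that $\norm\eta_{H^2}$ and $\norm{1/\eta}_{L^\infty}$ grow at a relative rate at most $C$. These bounds, \eqref{ind} with $k=m$, and \eqref{avg} with $k=m+1$ form a closed system for $Y$ and $E_{m+1}$. Initially $f=\lambda$. So $Y$ stays bounded for a uniform time $\tau$, and the resulting bound on $f_\xi$ preserves the graph property. Once $Y$ is bounded, \eqref{avg} and \eqref{ind} are linear for every $k$.
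\end{proof}

\noindent\textbf{Existence.}
The functions $f$, $f_\xi$ are Lipschitz in $(t,\xi,\lambda)$, and $f_t$ is Lipschitz in $\lambda$, all uniformly in $n$. Along a subsequence, $f$ converges uniformly with all its $\xi$-derivatives. From now on $f$ denotes the limit. Let $\Theta^{t,\lambda}$ be the domains bounded by the limit curves, and let $\theta^t:=\int\one_{\Theta^{t,\lambda}}d\mu$. The approximate solutions are uniformly bounded and converge to $\theta^t$ in $L^1$. So their velocities converge uniformly to $u:=u(\theta^t)$. Thus $f_t=z_\xi\times u(z)$, and the Lipschitz bounds and the bounds on $V$ and $\eta$ pass to the limit.

Since $\eta\ge c$, there is $\delta>0$ such that for $\lambda\in J_0$ the band $\{|y-f(t,\xi,\lambda)|\le2\delta\}$ is covered by graphs with $\lambda'$ in the same component of $J$. Let $\chi$ now be smooth, odd, and non-decreasing, with positive slope at $0$ and $\chi=1$ on $[\delta,\infty)$. Define $\zeta^\lambda(t,x):=\chi(f(t,\xi,\lambda)-y)$ for $x=\Psi(\xi,y)$ in the band. Extend it by $-1$ in the rest of $\Theta^{t,\lambda}$ and by $1$ elsewhere.

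At the point $y=f(t,\xi,\lambda')$, the material derivative of $f(t,\xi,\lambda)-y$ is
\[
f_t(\lambda)-f_t(\lambda')-V(\lambda')\big(f_\xi(\lambda)-f_\xi(\lambda')\big)=O(|\lambda-\lambda'|).
\]
Therefore
\begin{equation}\label{z1}
|(\partial_t+u\cdot\nabla)\zeta^\lambda|\le C|\zeta^\lambda| .
\end{equation}
We also have
\begin{equation}\label{z2}
|\varsigma(\lambda)\nabla\zeta^\lambda(x)-\varsigma(\lambda')\nabla\zeta^{\lambda'}(x')|\le C\big(|x-x'|+|\zeta^\lambda(x)|+|\zeta^{\lambda'}(x')|\big).
\end{equation}
Indeed, the left side is bounded. If the right side is small, then it controls $|\lambda-\lambda'|$, the two indices lie in the same component, and we use that $\nabla\zeta^\lambda(x)$ is Lipschitz in $(x,\lambda)$.

By \eqref{z1}, a trajectory of $u$ either stays on one curve with $\lambda\in J_0$ or never meets any of them. In the first case it solves $\dot\xi=-V(t,\xi,\lambda)$, which is Lipschitz in $\xi$. In the second case it stays where $u$ is locally Lipschitz. So trajectories are unique in both time directions. It follows that the flows $\Phi_n^t$ and their inverses converge locally uniformly. The limit $\Phi^t$ is a measure-preserving homeomorphism with $\Phi^t(\Theta^\lambda)=\Theta^{t,\lambda}$, and it gives a Lagrangian solution. The $H^k$ bounds follow from Proposition \ref{unif}.

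\medskip\noindent\textbf{Uniqueness.}
Let $\tilde\Phi$ be the flow of any Lagrangian solution with the same datum. Put
\[
\omega^\lambda:=\one_{\tilde\Phi^t(\Theta^\lambda)}-\one_{\Theta^{t,\lambda}},\qquad h_\lambda:=\int\zeta^\lambda\omega^\lambda dx=\int|\zeta^\lambda||\omega^\lambda|\,dx,\qquad\mathcal E:=\int h_\lambda\,d|\mu| .
\]
The difference of the two velocities is $v=\int\nabla^\perp K*\omega^{\lambda'}d\mu(\lambda')$. It is divergence-free and $\zeta^\lambda$ vanishes on $\partial\Theta^{t,\lambda}$, so $\int_{\Theta^{t,\lambda}}v\cdot\nabla\zeta^\lambda\,dx=0$. Both flows preserve measure, and hence
\[
\partial_th_\lambda=\int\omega^\lambda(\partial_t+u\cdot\nabla)\zeta^\lambda\,dx+\int\omega^\lambda\,v\cdot\nabla\zeta^\lambda\,dx .
\]
Integrate this against $|\mu|=\varsigma\mu$, and symmetrize the last term using that $\nabla^\perp K$ is odd. By \eqref{z1} and \eqref{z2},
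\[
|\partial_t\mathcal E|\le C\mathcal E+C\iint\!\!\iint\frac{|x-x'|+|\zeta^\lambda(x)|+|\zeta^{\lambda'}(x')|}{|x-x'|^{1+2\alpha}}\,|\omega^\lambda(x)||\omega^{\lambda'}(x')|\,dx\,dx'\,d|\mu|\,d|\mu| .
\]
The functions $|x|^{-1-2\alpha}*|\omega^\lambda|$ and $|x|^{-2\alpha}*|\omega^\lambda|$ are uniformly bounded. So the terms containing $\zeta$ are at most $C\mathcal E$.

In the remaining term, the kernel is $|x-x'|^{-2\alpha}$. The part of $\omega^\lambda$ outside its band has $L^1$ norm at most $h_\lambda$, so it also contributes at most $C\mathcal E$, and likewise for $\omega^{\lambda'}$. Inside the bands we have $|x-x'|\ge c|\xi-\xi'|$. Let $l_\lambda(\xi)$ be the integral of $|\omega^\lambda|$ in $y$ across the band. Since $|\omega^\lambda|\le1$,
\[
l_\lambda(\xi)^2\le C\int|y-f||\omega^\lambda|\,dy,\qquad\text{so that}\qquad\norm{l_\lambda}_{L^2}^2\le Ch_\lambda .
\]
Because $2\alpha<1$, Young's inequality gives
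\[
\iint|\xi-\xi'|^{-2\alpha}\,l_\lambda(\xi)\,l_{\lambda'}(\xi')\,d\xi\,d\xi'\le C(h_\lambda+h_{\lambda'}).
\]
Thus $|\partial_t\mathcal E|\le C\mathcal E$, and $\mathcal E(0)=0$ yields $\mathcal E\equiv0$. The two solutions then have the same velocity, and uniqueness of trajectories gives $\tilde\Phi=\Phi$. This completes the proof of Theorem \ref{C}.

\end{document}
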